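\documentclass[12pt,a4paper]{article}
\usepackage[a4paper,margin=22mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}

\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}

\title{A short proof of the bipartite correspondence packing theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a correspondence cover, every vertex of a graph has its own set of
colors, and along every edge a matching declares some pairs of colors
incompatible. A full packing splits all the colors into disjoint
colorings, none of which contains an incompatible pair.

Confirming a conjecture of Cambie, Cames van Batenburg, Davies, and Kang,
Zhang showed that a cover of a bipartite graph has a full packing if each
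color is incompatible with at most $D\ge\lceil e^{20}\rceil$ others and each
vertex has $\lceil D/(\log D-2\log\log D-6)\rceil$ colors. We give a short
proof of this theorem. Its probability estimate comes from one induction,
whose step rests on the inequality of arithmetic and geometric means. The
argument has no cases and does not use negative association.
\end{abstract}

\section{Introduction}

Graphs are finite and simple, logarithms are natural, and
$[n]=\{1,\ldots,n\}$. The maximum degree of a graph $G$ is $\Delta(G)$.

A \emph{correspondence cover} of a graph $F$ is a graph $H$ whose vertices,
called \emph{colors}, are partitioned into independent sets $L(v)$,
$v\in V(F)$. The edges between $L(u)$ and $L(v)$ must form a matching, which
need not be perfect and which is empty unless $uv\in E(F)$. The cover is
\emph{$n$-fold} if all the color sets $L(v)$ have size $n$. An
\emph{independent transversal} is an independent set of $H$ that meets every
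color set exactly once, and a \emph{full packing} is a partition of $V(H)$
into independent transversals.

For bipartite $F$, the following bound in terms of $\Delta(F)$ came first.

\begin{known}[Cambie, Cames van Batenburg, Davies, and Kang
{\cite[Theorem 11]{CCDK}}]\label{thm:known}
Fix $\varepsilon>0$ and let $D$ be sufficiently large. If $F$ is bipartite
and $\Delta(F)\le D$, then all $\lceil(1+\varepsilon)D/\log D\rceil$-fold
correspondence covers of $F$ have full packings.
\end{known}

The same authors conjectured \cite[Conjecture 14]{CCDK} that
$(1+o(1))D/\log D$ colors remain enough under the weaker assumption
$\Delta(H)\le D$. Zhang settled the conjecture in the following explicit
form, which is the statement we reprove.

\begin{theorem}[Zhang {\cite[Theorem 1]{Zhang}}]\label{thm:main}
Let $D\ge\lceil e^{20}\rceil$ be an integer, and let
\[
 k(D)=\left\lceil\frac{D}{\log D-2\log\log D-6}\right\rceil .
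\]
Every $k(D)$-fold correspondence cover $H$ of a bipartite graph with
$\Delta(H)\le D$ has a full packing. Here $k(D)=(1+o(1))D/\log D$ as
$D\to\infty$.
\end{theorem}

Like Zhang, we obtain this from a statement in which the size of the color
sets is given.

\begin{theorem}\label{thm:finite}
Let $n\ge100$. An $n$-fold correspondence cover $H$ of a bipartite graph has
a full packing whenever
\[
 \Delta(H)\le n(\log n-\log\log n-4).
\]
\end{theorem}

This contains \cite[Theorem 2]{Zhang}, which assumes
$n\ge\lceil e^{10}\rceil$ and has $6$ in place of $4$. We have not optimized
the constants. Theorems~\ref{thm:finite} and~\ref{thm:main} are proved in
Sections~\ref{sec:finite-proof} and~\ref{sec:main-proof}, respectively.

\subsection{Related results}

The overall plan is that of \cite[Section 7]{CCDK} and \cite{Zhang}: order
the colors on one side at random, extend to the other side by Hall's
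theorem, and finish with the local lemma. Our count of dependencies and our
passage from Theorem~\ref{thm:finite} to Theorem~\ref{thm:main} follow
\cite{Zhang}. The union bound over obstructions to Hall's condition goes
back to Erd\H{o}s and R\'enyi \cite{ER}.

The difficulty in this plan is to show that a prescribed rectangle of
assignments is unlikely to be entirely unavailable. For a single independent
transversal, Cambie and Kang \cite{CK} could rely on negative correlation,
but that property fails for packings, as noted in \cite{CCDK}. Zhang exposes
the rectangle one column at a time or one row at a time, depending on its
shape. He applies the negative association theorem of Dubhashi and Ranjan
\cite{DR} to each line, conditionally on the earlier ones, and must stop
after $\lfloor n/\log n\rfloor$ lines. The union bound then falls into two
ranges. Our Lemmas~\ref{lem:moment} and~\ref{lem:blocked} replace all of
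this by one estimate, valid for sets of every shape and size.

Lemma~\ref{lem:moment} is a Poisson-type bound on an exponential moment of a
random permutation. Bounds of this kind are well studied (see
\cite[Section 4.2]{Eberhard} and \cite{Polaczyk}), and we claim no novelty
for the lemma itself. The integral in its proof is a classical device from
the theory of rook and matching polynomials \cite{JR,Godsil}. The induction
in Lemma~\ref{lem:blocked} is an instance of the exponential moment method.
Following the available pairs of a rectangle through one color set at a time
also occurs, with different tools, in Zhang's work on covers of complete
graphs \cite{ZhangYuster}.

\subsection{Proof outline}

Let $A,B$ be the sides of $F$. We distribute each color set over $A$
randomly among $n$ rows, one color to a row. A pair consisting of a color
$c$ over $B$ and a row is blocked if the row contains a neighbor of $c$.
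Revealing the color sets over $A$ one by one, we show that any $t$ pairs at
a vertex of $B$ are all blocked with probability at most $(1-p)^t$, where
$p\ge24(\log n)/n$. This is the bound we would have if the pairs were
unblocked independently with probability $p$. Hence the usual calculation
for random bipartite graphs applies, and the colors of that vertex can be
matched to the rows except with probability $n^{-9}$. The local lemma
handles all vertices of $B$ simultaneously.

\section{Random orderings and blocked cells}\label{sec:setup}

From now on $H$ is an $n$-fold correspondence cover of a bipartite graph
with sides $A$ and $B$, where $n\ge3$, and $D$ is an upper bound on
$\Delta(H)$. Take independent uniformly random bijections
$\sigma_a:L(a)\to[n]$ for $a\in A$. We say that $u\in L(a)$ lies in
\emph{row} $\sigma_a(u)$.

The \emph{cells} of a vertex $b\in B$ are the pairs
$(c,i)\in L(b)\times[n]$. A vertex $a\in A$ \emph{blocks} $(c,i)$ if $c$ has
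a neighbor in $L(a)$ that lies in row $i$. A set of cells is \emph{blocked}
if each of its members is blocked by some vertex of $A$. Let $E_b$ be the
event that there is a blocked set $X\times S$ with
\[
 X\subseteq L(b),\qquad S\subseteq[n],\qquad |X|+|S|=n+1 .
\]

Hall's theorem \cite{Hall} says that a bipartite graph with sides of equal
size has a perfect matching if every subset $X$ of the first side has at
least $|X|$ neighbors. It gives the following reduction.

\begin{lemma}\label{lem:reduction}
If for some choice of the bijections $\sigma_a$ none of the events $E_b$
occurs, then $H$ has a full packing.
\end{lemma}

\begin{proof}
For $b\in B$, join $c\in L(b)$ to $i\in[n]$ when the cell $(c,i)$ is not
blocked. If a set $X\subseteq L(b)$ had fewer than $|X|$ neighbors, then
some $n+1-|X|$ rows would have no neighbor in $X$, and $E_b$ would occur. So
Hall's theorem provides a bijection $\sigma_b:L(b)\to[n]$ such that no cell
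$(c,\sigma_b(c))$ is blocked. Put each $c\in L(b)$ in row $\sigma_b(c)$.

The rows now partition $V(H)$, and each meets every color set once. Every
edge of $H$ joins a color over $A$ to a color $c$ in some $L(b)$. Its ends
lie in different rows, because $(c,\sigma_b(c))$ is not blocked.
\end{proof}

\section{A moment estimate}\label{sec:moment}

\begin{lemma}\label{lem:moment}
Let $C$ be a set with $|C|\le n$, and let $\pi:C\to[n]$ be a uniformly
random injection. For any weights $w:C\times[n]\to[0,\infty)$,
\[
 \E\prod_{c\in C}\bigl(1+w(c,\pi(c))\bigr)
 \le\prod_{(c,i)\in C\times[n]}e^{w(c,i)/n}.
\]
\end{lemma}

\begin{proof}
Let $W_c=\sum_i w(c,i)$ and $W=\frac1n\sum_cW_c$, so the right side is
$e^W$. For $K\subseteq C$, the restriction of $\pi$ to $K$ equals any given
injection with probability $(n-|K|)!/n!$. Summing over all maps $K\to[n]$,
injective or not, gives
\[
 \E\prod_{c\in K}w(c,\pi(c))\le\frac{(n-|K|)!}{n!}\prod_{c\in K}W_c .
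\]
Add these inequalities over all $K\subseteq C$ and use
$m!=\int_0^\infty x^me^{-x}\,dx$. We get
\[
 \E\prod_{c\in C}\bigl(1+w(c,\pi(c))\bigr)
 \le\frac1{n!}\int_0^\infty x^{n-|C|}\prod_{c\in C}(x+W_c)\,e^{-x}\,dx .
\]
The polynomial in the integrand is a product of $n$ nonnegative factors with
average $x+W$. By the inequality of arithmetic and geometric means, the last
expression is at most
\[
 \frac1{n!}\int_0^\infty(x+W)^ne^{-x}\,dx
 =\frac{e^W}{n!}\int_W^\infty y^ne^{-y}\,dy\le e^W. \qedhere
\]
\end{proof}

\section{Blocked sets}\label{sec:blocked}

\begin{lemma}\label{lem:blocked}
Let $\theta=1-\frac1{n-1}$ and $p=\frac12\theta^D$. For every $b\in B$ and
every set $T$ of cells of $b$,
\[
 \Prob(T\text{ is blocked})\le(1-p)^{|T|}.
\]
\end{lemma}

\begin{proof}
List $A$ as $a_1,\ldots,a_r$. Let $C_j$ be the set of colors in $L(b)$ that
have a neighbor in $L(a_j)$, and for $c\in C_j$ let $\pi_j(c)$ be the row of
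that neighbor. Since the edges between $L(b)$ and $L(a_j)$ form a matching,
$\pi_j:C_j\to[n]$ is a uniformly random injection. These injections are
independent, and the cells of $b$ blocked by $a_j$ form the set
$R_j=\{(c,\pi_j(c)):c\in C_j\}$.

For $c\in L(b)$, start with $p_0(c)=\frac12$ and define
\[
 p_j(c)=
 \begin{cases}
  \theta\,p_{j-1}(c)&\text{if }c\in C_j,\\
  p_{j-1}(c)&\text{otherwise.}
 \end{cases}
\]
We show by induction on $j$ that every $T\subseteq L(b)\times[n]$ satisfies
\begin{equation}\label{eq:induction}
 \Prob(T\subseteq R_1\cup\cdots\cup R_j)
 \le\prod_{(c,i)\in T}\bigl(1-p_j(c)\bigr).
\end{equation}
Each color belongs to at most $D$ of the sets $C_j$, so $p_r(c)\ge p$, and
the lemma follows by taking $j=r$.

For $j=0$, the left side of \eqref{eq:induction} is zero unless $T$ is
empty, and then both sides are $1$. Let $j\ge1$ and abbreviate
$q_c=p_{j-1}(c)$. Set $w(c,i)=q_c/(1-q_c)$ on $T$ and $w(c,i)=0$ elsewhere.
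Thus $1+w(c,i)=1/(1-q_c)$ on $T$, and $0\le w\le1$ because
$q_c\le\frac12$. Condition on $R_j$, apply the induction hypothesis to
$T\setminus R_j$, and then use Lemma~\ref{lem:moment}:
\begin{align*}
 \Prob(T\subseteq R_1\cup\cdots\cup R_j)
 &\le\E\prod_{(c,i)\in T\setminus R_j}(1-q_c)\\
 &=\prod_{(c,i)\in T}(1-q_c)\cdot
   \E\prod_{c\in C_j}\bigl(1+w(c,\pi_j(c))\bigr)\\
 &\le\prod_{(c,i)\in T}(1-q_c)\cdot
   \prod_{(c,i)\in T,\ c\in C_j}e^{w(c,i)/n}.
\end{align*}
A cell $(c,i)\in T$ with $c\notin C_j$ contributes the factor
$1-q_c=1-p_j(c)$. For $0\le t\le1$ we have
$e^{t/n}\le(1-t/n)^{-1}\le1+t/(n-1)$, so a cell with $c\in C_j$ contributes
\[
 (1-q_c)\,e^{w(c,i)/n}\le1-q_c+\frac{q_c}{n-1}=1-\theta q_c=1-p_j(c).
\]
This establishes \eqref{eq:induction}.
\end{proof}

\section{Proofs of the theorems}

We use the symmetric Lov\'asz local lemma \cite[Corollary 5.1.2]{AS}.

\begin{lemma}[Local lemma]\label{lem:local}
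Consider finitely many events, each of probability at most $\rho$ and each
mutually independent of all but at most $d$ of the others. If
$e\rho(d+1)\le1$, then with positive probability none of them occurs.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:finite}}\label{sec:finite-proof}

\begin{proof}
Take $D=\Delta(H)$, and let $\theta$ and $p$ be as in
Lemma~\ref{lem:blocked}. Since $D\le n\log n$ and $n\ge100$,
\[
 \frac D{n-2}\le\frac Dn+\frac{2\log n}{n-2}\le\log n-\log\log n-3.9 .
\]
As $1/\theta=1+\frac1{n-2}\le e^{1/(n-2)}$ and $e^{3.9}>48$, it follows that
\[
 p\ge\tfrac12e^{-D/(n-2)}\ge\frac{24\log n}{n}.
\]

Fix $b\in B$ and $x\in[n]$, and let $\mu=\min\{x,n+1-x\}\ge1$. The number of
rectangles $X\times S$ with $|X|=x$ and $|S|=n+1-x$ is
$\binom n\mu\binom n{\mu-1}\le n^{2\mu}$. Each has at least $\mu n/2$ cells,
so by Lemma~\ref{lem:blocked} it is blocked with probability at most
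$e^{-p\mu n/2}\le n^{-12\mu}$. The rectangles with $|X|=x$ therefore
contribute at most $n^{-10\mu}\le n^{-10}$ to $\Prob(E_b)$. Summing over $x$
gives
\[
 \Prob(E_b)\le n^{-9}.
\]

Call $a\in A$ and $b\in B$ \emph{linked} if $H$ has an edge between $L(a)$
and $L(b)$. Every vertex is linked to at most $nD$ others, and $E_b$ is
determined by the bijections $\sigma_a$ with $a$ linked to $b$. Hence $E_b$
is mutually independent of all but at most $(nD)^2\le n^6$ of the other
events. Since $e\,n^{-9}(n^6+1)<1$, Lemma~\ref{lem:local} yields bijections
for which no $E_b$ occurs, and Lemma~\ref{lem:reduction} gives a full
packing.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:main-proof}

\begin{proof}
Let $\beta=\log D-2\log\log D-6$ and $n=k(D)=\lceil D/\beta\rceil$. As
$\log D\ge20$, we have $0<\beta\le\log D$, so $n\ge D/\log D\ge100$. The
function $\log t-\log\log t$ increases for $t\ge e$. Comparing its values at
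$n$ and at $D/\log D$ gives
\[
 \log n-\log\log n\ge\log D-2\log\log D .
\]
Therefore $n(\log n-\log\log n-4)\ge n\beta\ge D\ge\Delta(H)$, and
Theorem~\ref{thm:finite} applies. The asymptotic formula for $k(D)$ holds
because $\beta/\log D\to1$ and $D/\beta\to\infty$.
\end{proof}

\end{document}
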